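\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\Effbar}{\overline{\operatorname{Eff}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\title{Extreme Divisors on $\overline{M}_{0,7}$ from the Fano Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, uniform in the characteristic and free of machine computation, that $\Mbar_{0,7}$ has infinitely many extreme divisors. This statement contains the theorem of Dutour Sikiri\'c and Jovinelly that there are more than $102{,}123$, and was first proved by Braun using the Hilbert square of a K3 surface. Our divisors are the translates of one boundary divisor under the group generated by $S_7$ and a single involution, which transposes a matrix supported on the incidences of the Fano plane. The same group produces infinitely many extreme nef curves. With a second involution we reprove that $\Effbar(\Mbar_{0,n})$ is larger in characteristic 2 than in characteristic 0 for all $n\geq 7$.
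\end{abstract}

\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}

A symmetry of a smooth projective variety $X$ permutes the extreme rays of $\Effbar(X)$, even if it is an isomorphism only in codimension one. When there are enough such symmetries, one extreme divisor yields infinitely many. We show that this happens for $X=\Mbar_{0,7}$.

The first extreme divisors on $\Mbar_{0,n}$ outside the boundary were found by Keel and Vermeire \cite{Ver02} for $n=6$. Together with the boundary, they generate the effective cone of $\Mbar_{0,6}$ \cite{HT02}. Further examples for larger $n$ are due to Castravet and Tevelev \cite{CT13}, Opie \cite{Opi16}, and Doran, Giansiracusa, and Jensen \cite{DGJ17}. By a computer search, Dutour Sikiri\'c and Jovinelly \cite[Theorem~1.1]{DSJ22} showed that $\Mbar_{0,7}$ has more than $102{,}123$ extreme divisors ($37$ $S_7$-orbits), in characteristic 0 and in all but finitely many prime characteristics.

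Nonpolyhedrality of $\Effbar(\Mbar_{0,n})$ was proved for $n\geq 10$ by Castravet, Laface, Tevelev, and Ugaglia \cite{CLTU23}, and for $n\geq 8$ by Mullane \cite{Mul25}. Recently, Braun \cite{Bra26} constructed infinitely many extreme divisors on $\Mbar_{0,7}$. He identifies a triple cover of $\Mbar_{0,7}$ birationally with the variety of lines on a singular cubic fourfold and then, following Mukai, with the Hilbert square of a K3 surface. His divisors descend from sections of an elliptic fibration on that surface, and the construction is adapted to cover prime characteristics. Our purpose is to give an elementary proof that takes place on $\Mbar_{0,7}$ itself.

\begin{thm}\label{divisorThm}
In every characteristic, infinitely many extreme rays of $\Effbar(\Mbar_{0,7})$ are spanned by prime divisors, which may be taken to be rational varieties defined over the prime field. In particular, there are more than $102{,}123$ extreme divisors, forming more than $37$ $S_7$-orbits.
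\end{thm}

The proof has three steps. First, a birational self-map of $\Mbar_{0,7}$ that preserves the discriminant of the seven points modulo cubes is an isomorphism in codimension one. Second, the linear relations among seven vectors in a plane, taken along the seven lines of the Fano plane, form a $7\times 7$ matrix, and transposing this matrix defines such a map $\tau$. Third, $\tau$ does not preserve the boundary, and this forces a boundary divisor to have an infinite orbit under $\langle S_7,\tau\rangle$. The argument does not examine the particular divisors tabulated in \cite{DSJ22}.

Letting the same group act on curves gives a strengthening of \cite[Theorem~1.2]{DSJ22}.

\begin{thm}\label{nefThm}
In every characteristic, infinitely many extreme rays of $\operatorname{Nef}_1(\Mbar_{0,7})$ are spanned by free rational curves.
\end{thm}

The first step also applies to an involution built from the icosahedron. This removes the machine computations from the following result, which is \cite[Theorem~1.3]{DSJ22}.

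\begin{thm}\label{charThm}
If $n\geq 7$, some divisor class on $\Mbar_{0,n}$ is effective in characteristic 2 and fails to be pseudoeffective in characteristic 0.
\end{thm}

Several ideas below come from earlier work. Producing extreme divisors by Cremona transformations goes back to Nagata. He and Yang \cite{HY21} used this method to treat the blow-up of $\Mbar_{0,7}$ at a very general point, and it is mentioned in \cite[Section~6]{DSJ22}. The tricanonical form of Lemma \ref{formLemma} and a version of the estimate \eqref{estimate} appear in \cite[Sections~2 and~5]{Bra26}, where they serve to compare the triple cover with the Hilbert square. Proposition \ref{criterion} adapts the standard proof that birational minimal models are isomorphic in codimension one. Matrices of three-term relations underlie the hypertree divisors of \cite{CT13} and the vector-relation configurations of \cite{AGPR19}. We do not know of an earlier appearance of the involution $\tau$.

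Section \ref{Section2} collects standard facts. Theorems \ref{divisorThm} and \ref{nefThm} are proved in Section \ref{Section3}. Section \ref{Section4} is needed only for Theorem \ref{charThm}.

\tableofcontents

\section{Background and Notation}\label{Section2}

\subsection{Background}
Until Section \ref{Section4} we work over an algebraically closed field $k$ of any characteristic. For a smooth projective variety $X$, the pseudoeffective cone $\Effbar(X)\subset N^1(X)$ is closed and contains no line. Its dual is $\operatorname{Nef}_1(X)$. A prime divisor is \textit{extreme} if it spans an extreme ray of $\Effbar(X)$. We recall the usual test; compare \cite[Lemma~4.1]{CC14}.

\begin{lem}\label{negativeLemma}
Suppose irreducible curves of class $c$ cover a dense subset of a prime divisor $D\subset X$. Then $c.D'\geq 0$ for every prime divisor $D'\neq D$. If $c.D<0$, then $D$ is extreme and is the only prime divisor on its ray.
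\end{lem}

\begin{proof}
One of the curves is not contained in $D'$, so $c.D'\geq 0$. Suppose $c.D<0$. Then $D'$ is not on the ray of $D$. Put $\mathcal{K}=\{\alpha\in\Effbar(X) : c.\alpha\geq 0\}$. The cone $\mathbb{R}_{\geq 0}D+\mathcal{K}$ contains every prime divisor, and it is closed because $-D\notin\mathcal{K}$. Hence it equals $\Effbar(X)$. If $D=(a_1D+\alpha_1)+(a_2D+\alpha_2)$ with $a_i\geq 0$ and $\alpha_i\in\mathcal{K}$, then pairing with $c$ gives $a_1+a_2\geq 1$. Since $\Effbar(X)$ contains no line, $\alpha_1=\alpha_2=0$.
\end{proof}

\begin{defn}
A \textit{pseudo-automorphism} of $X$ is a birational map $\phi:X\dashrightarrow X$ such that neither $\phi$ nor $\phi^{-1}$ contracts a divisor.
\end{defn}

Such a map is an isomorphism between open sets whose complements have codimension at least 2. It therefore permutes the prime divisors and induces a linear automorphism of $N^1(X)$ preserving $\Effbar(X)$.

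\subsection{Notation}
From now on $X=\Mbar_{0,7}$, with markings $0,\ldots,6$. Its boundary is a simple normal crossings divisor with components $\delta_I=\delta_{I^c}$, where $2\leq |I|\leq 5$. They form two $S_7$-orbits, whose sums are
$$B_2=\sum_{|I|=2}\delta_I,\qquad B_3=\sum_{|I|=3}\delta_I.$$

Place marking $i$ at $x_i\in\PP^1$, with $x_5=0$ and $x_6=\infty$. Then $[x_0:\cdots:x_4]$ extends to Kapranov's morphism $\pi:X\rightarrow\PP^4$ \cite{Kap93}, \cite[Section~6]{Has03}. For $I\subset\{0,\ldots,5\}$, let $\Lambda_I\subset\PP^4$ be the linear space on which the $x_i$ with $i\in I$ coincide. The map $\pi$ successively blows up the (strict transforms of the) $41$ spaces $\Lambda_I$ with $|I|=5,4,3$, and $\delta_I$ is the exceptional divisor over $\Lambda_I$. For $|I|=2$, $\delta_I$ is the strict transform of the hyperplane $\Lambda_I$. Thus $H=\pi^*\mathcal{O}(1)$ and the exceptional divisors form a basis of $\Pic(X)\cong\ZZ^{42}$, and boundary divisors generate $\Pic(X)$. This description holds over $\ZZ$, as does its analogue for $\Mbar_{0,n}$, and it identifies divisor classes in different characteristics.

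For $3\leq |I|\leq 5$, take a general point of $\delta_I$ and move the node along the component marked by $I$. The resulting curves cover a dense subset of $\delta_I$. Call their class $c_I$. They meet each $\delta_{I\setminus\{i\}}$ once, transversely, and meet no other boundary divisor besides $\delta_I$. Moreover $c_I.\delta_I=2-|I|$, the self-intersection of the diagonal of $\PP^1\times\PP^1$ after $|I|$ of its points are blown up. Hence
\begin{equation}\label{testCurves}
(c_I.B_2,\ c_I.B_3)=\begin{cases}(3,-1)&\text{if }|I|=3,\\ (-3,5)&\text{if }|I|=5.\end{cases}
\end{equation}

\section{Discriminants and the Fano Involution}\label{Section3}

Over a field $K$, a point of $M_{0,7}$ is represented by a \textit{configuration}: a $7\times 2$ matrix $v$ whose rows $v_0,\ldots,v_6\in K^2$ are pairwise independent. Write $[ij]=\det(v_i,v_j)$ and $\Delta(v)=\prod_{i<j}[ij]$. Rescaling a row, acting by $\mathrm{GL}_2(K)$, or permuting the rows multiplies $\Delta(v)$ by a sixth power, a twenty-first power, or a sign, respectively. So the class of $\Delta(v)$ in $K^\times/K^{\times 3}$ depends only on the point of $M_{0,7}$, and is $S_7$-invariant. In the chart $x_4=1$, the class of the generic point is represented by
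$$\Delta=\prod_{0\leq i<j\leq 5}(x_i-x_j)\in k(X).$$

\begin{defn}
A birational map $\phi:X\dashrightarrow X$ \textit{preserves the discriminant} if $\phi^*\Delta/\Delta$ is a cube in $k(X)$. These maps form a group containing $S_7$.
\end{defn}

\begin{lem}\label{formLemma}
The tricanonical form $\omega=(dx_0\wedge dx_1\wedge dx_2\wedge dx_3)^{\otimes 3}/\Delta$ has divisor $-B_2$ on $X$.
\end{lem}

\begin{proof}
On $\PP^4$, the divisor of $\omega$ is minus the sum of the $15$ hyperplanes $x_i=x_j$. (Along the hyperplane at infinity, the order is $-15+14$.) If $|I|=r$, then $\Lambda_I$ has codimension $r-1$ and lies on $\binom{r}{2}$ of these hyperplanes. Thus $\ord_{\delta_I}\omega=3(r-2)-\binom{r}{2}$, which equals $-1,0,0,-1$ for $r=2,3,4,5$.
\end{proof}

\begin{prop}\label{criterion}
If $\phi$ preserves the discriminant, then $\phi$ is a pseudo-automorphism and $\phi^*B_2=B_2$ as divisors.
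\end{prop}

\begin{proof}
By hypothesis $\phi^*\omega=g^3\omega$ for some $g\in k(X)^\times$. Let $E\subset X$ be a prime divisor and $z\in E$ a point where $\phi$ is defined. Choose local coordinates $t_1,\ldots,t_4$ at $\phi(z)$ in which $B_2$ is given by $t_1\cdots t_r=0$, with $r\geq 0$. Put $\theta=dt_1\wedge\cdots\wedge dt_4$ and $a=\ord_E\phi^*\theta\geq 0$. By Lemma \ref{formLemma}, near $\phi(z)$ the form $\omega$ is a unit times
$$\theta^{\otimes 2}\otimes\Big(\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_r}{t_r}\wedge dt_{r+1}\wedge\cdots\wedge dt_4\Big).$$
If $s$ is a uniformizer along $E$, each $\phi^*(dt_i/t_i)$ is a constant multiple of $ds/s$ plus a form regular at the generic point of $E$. So the pullback of the last factor has at most a simple pole along $E$, and
\begin{equation}\label{estimate}
3\ord_E g\ \geq\ 3\ord_E g+\ord_E\omega\ =\ \ord_E\phi^*\omega\ \geq\ 2a-1.
\end{equation}
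Since $2a-1\geq -1$, the integer $\ord_E g$ is nonnegative. This holds for every $E$, so $g$ is constant. Now \eqref{estimate} gives $a=0$. Thus $\phi$ is \'etale at the generic point of every prime divisor, and contracts none. The same applies to $\phi^{-1}$. Finally, taking divisors in $\phi^*\omega=g^3\omega$ gives $\phi^*B_2=B_2$.
\end{proof}

We next construct a map of this kind outside $S_7$. Identify the markings with $\ZZ/7$ and put
$$L_j=\{i\in\ZZ/7 : i+j\in\{1,2,4\}\},\qquad j\in\ZZ/7.$$
These are the lines of a Fano plane: two markings lie on exactly one line, and two lines share exactly one marking. Call a $7\times 7$ matrix $A$ a \textit{Fano matrix} if $A_{ji}\neq 0$ exactly when $i\in L_j$. This condition is symmetric in $i$ and $j$, so the transpose $A^T$ is again a Fano matrix.

Let $v$ be a configuration. On each line $L_j=\{a,b,c\}$, the three vectors satisfy the relation
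$$[bc]\,v_a+[ca]\,v_b+[ab]\,v_c=0,$$
which is unique up to scale. These relations are the rows of a Fano matrix $A(v)$ with $A(v)v=0$, so $A(v)$ has rank at most $5$. Every Fano matrix annihilating $v$ is obtained from $A(v)$ by rescaling rows.

The three lines through a marking $p$ divide the other six markings into pairs. Let $Z_p\subset M_{0,7}$ be the locus where some involution of $\PP^1$ exchanges the two markings in each of these pairs. (This is the pullback of a Keel--Vermeire divisor.)

\begin{lem}\label{rankLemma}
The locus $Z_p$ is a nonempty proper closed subset of $M_{0,7}$. If $L_j\cap L_{j'}=\{p\}$, then the five rows of $A(v)$ other than $j,j'$ are dependent if and only if $[v]\in Z_p$.
\end{lem}

\begin{proof}
Name the markings so that $L_j=\{p,a,a'\}$, $L_{j'}=\{p,b,b'\}$, and the other five lines are
$$pcc',\qquad abc,\qquad a'b'c,\qquad ab'c',\qquad a'bc'.$$
We may take $v_{c'}=(1,0)$ and $v_i=(y_i,1)$ for $i\neq c'$, with $y_c=0$. The five rows are dependent exactly when their common kernel is larger than the span of the two columns of $v$, that is, when it contains a nonzero vector $u$ with $u_c=u_{c'}=0$. For such $u$ the five equations are
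$$u_p=0,\qquad y_bu_a=y_au_b,\qquad y_{b'}u_{a'}=y_{a'}u_{b'},\qquad u_a=u_{b'},\qquad u_{a'}=u_b.$$
They have a nonzero solution if and only if $y_ay_{a'}=y_by_{b'}$. This is the equation of $Z_p$, since the involutions exchanging $0$ and $\infty$ are the maps $y\mapsto\mu/y$. Both claims follow.
\end{proof}

Let $U=M_{0,7}\setminus\bigcup_pZ_p$. For $[v]\in U$, any five rows of $A=A(v)$ are independent. Hence $\ker A^T$ has dimension $2$, and none of its nonzero vectors has two vanishing coordinates. A basis of $\ker A^T$ therefore forms the columns of a configuration $w$:
$$Av=0,\qquad A^Tw=0.$$
Another representative of $[v]$ only rescales the rows and columns of $A$, which leaves $[w]$ unchanged. We obtain a morphism $\tau:U\rightarrow M_{0,7}$, $[v]\mapsto[w]$, defined over the prime field.

\begin{prop}\label{fanoProp}
The map $\tau$ has the following properties.
\begin{enumerate}
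\item It is an involution of $U$.
\item It preserves the discriminant.
\item For some cross-ratio $\lambda$, the function $\tau^*\lambda$ is not a unit on $M_{0,7}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The Fano matrix $A^T$ annihilates $w$, so it is $A(w)$ up to rescaling rows. The relations among its rows form $\ker A$, which is spanned by the columns of $v$. As $v$ is a configuration, no nonzero relation omits two rows. Thus $[w]\in U$ and $\tau[w]=[v]$.

(2) Work at the generic point, over $k(X)$. In a Fano matrix annihilating $v$, the three nonzero entries of a row are proportional to $[bc],[ca],[ab]$, so their product is $[bc][ca][ab]$ times a cube. Each pair of markings lies on one line, so the product of all $21$ nonzero entries of $A$ is $\Delta(v)$ modulo cubes. For the same reason, the product of the nonzero entries of $A^T$ is $\Delta(w)$ modulo cubes. The two products are equal.

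(3) Fix $p$. Membership in $Z_p$ does not involve the position of marking $p$. For $q\neq p$, membership in $Z_q$ determines that position from the others, because two pairs determine an involution. By moving marking $p$, we find a point $z\in Z_p$ lying on no other $Z_q$. By Lemma \ref{rankLemma}, $A$ still has rank $5$ at $z$, so the basis $w$ of $\ker A^T$ can be chosen regular near $z$. By the same lemma, for $j\neq j'$ the function $\det(w_j,w_{j'})$ vanishes at $z$ exactly when $L_j\cap L_{j'}=\{p\}$. Take two lines $L_j,L_{j'}$ through $p$ and two lines $L_m,L_{m'}$ missing $p$, and put $\lambda=[jj'][mm']/([jm][j'm'])$. Then $\tau^*\lambda$ is regular at $z$ and vanishes there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{divisorThm}]
By Propositions \ref{criterion} and \ref{fanoProp}, the group $G=\langle S_7,\tau\rangle$ acts on $X$ by pseudo-automorphisms fixing $B_2$. Let $\mathcal{D}$ be the $G$-orbit of the prime divisor $\delta_{012}\cong\PP^1\times\Mbar_{0,5}$. By Lemma \ref{negativeLemma}, $\delta_{012}$ is extreme and is the only prime divisor on its ray. Hence the members of $\mathcal{D}$ span distinct extreme rays of $\Effbar(X)$. They are rational and defined over the prime field. It remains to show that $\mathcal{D}$ is infinite.

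Suppose it is finite. It contains every component of $B_3$ and no component of $B_2$. So the sum of its members is a $G$-invariant divisor $B_3+N$, where $N\geq 0$ is $S_7$-invariant and has no boundary component. Expressing the class of $N$ by boundary divisors and averaging over $S_7$, we get $N\equiv aB_2+bB_3$ with $a,b\in\QQ$. By \eqref{testCurves} and Lemma \ref{negativeLemma},
$$4b=(c_{012}+c_{01234}).N\geq 0.$$
Since $\tau$ fixes the classes $B_2$ and $aB_2+(b+1)B_3$, it fixes the class of $B_3$.

The effective divisor $\tau^*B_3$ now has degree $-1$ on each $c_I$ with $|I|=3$, so it contains every component of $B_3$. Thus $\tau^*B_3-B_3$ is effective and numerically trivial, hence zero. It follows that $\tau$ permutes the boundary divisors, and so takes units on $M_{0,7}$ to units. This contradicts Proposition \ref{fanoProp}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nefThm}]
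Let $l$ be the class of the preimage of a general line in $\PP^4$. It is nef, and the prime divisors it annihilates are exactly the $41$ exceptional divisors of $\pi$. They span a hyperplane in $N^1(X)$, so $l$ is extreme in $\operatorname{Nef}_1(X)$. A general line avoids any given subset of codimension 2, so each $g\in G$ is an isomorphism near such a line and carries it to a free rational curve. Its class $g(l)$ is again extreme and annihilates exactly $41$ prime divisors, one of which is $g(\delta_{012})$. Since $\mathcal{D}$ is infinite, the classes $g(l)$ span infinitely many rays.
\end{proof}

\section{Proof of Theorem \ref{charThm}}\label{Section4}

The class we use is $\sigma^*H-H$, where $\sigma$ is the following map. As before, normalize $x_4=1$ and $x_5=0$. Let $R=\ZZ[x_0,\ldots,x_3]_{(2)}$, a discrete valuation ring with fraction field $K=\QQ(X)$ and residue field $\mathbb{F}_2(X)$.

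\begin{prop}\label{icosaProp}
Over $\QQ$, there is a birational involution $\sigma\neq\mathrm{id}$ of $X$ that preserves the discriminant and has the form $[x_0':\cdots:x_4']$ with $x_i'\in x_i+2R$.
\end{prop}

Let $\Sigma$ be the triangulation of the real projective plane with vertices $0,\ldots,5$ and faces
$$015,\quad 125,\quad 235,\quad 345,\quad 045,\quad 013,\quad 124,\quad 023,\quad 134,\quad 024.$$
It is the quotient of the icosahedron by the antipodal map, and every pair of vertices is an edge. Its use is suggested by the class $\boldsymbol{D_{37}}$ of \cite{DSJ22}, whose ten double planes are indexed by such a triangulation. The formula for $\sigma$ is analogous to the discrete Moutard transformation \cite{NS97}.

We begin in characteristic 2. Let $\overline{S}$ be the alternating $10\times 10$ matrix, indexed by the faces of $\Sigma$, whose $(T,T')$ entry is $x_a+x_b$ if $T\cap T'$ is an edge $ab$, and is zero otherwise. It annihilates constant functions. For a function $f$ on the faces, put
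$$Q(f)=(x_0+x_1)f_{013}f_{015}+(x_1+x_2)f_{124}f_{125}+(x_0+x_2)f_{023}f_{024}.$$

\begin{lem}\label{char2Lemma}
Over $\mathbb{F}_2(X)$, every solution of $\overline{S}f=0$ and $Q(f)=0$ is a constant function on the faces.
\end{lem}

\begin{proof}
First specialize to $(x_0,\ldots,x_5)=(0,t,t,1,1,0)$, with $t$ an indeterminate. The rows of $\overline{S}f=0$ indexed by the six faces containing $05$, $12$, or $34$ give
$$f_{015}=f_{235}=f_{045},\qquad f_{125}=f_{013}=f_{124},\qquad f_{345}=f_{024}=f_{134}.$$
Subtract a constant so that $f_{015}=0$. Rows $023$ and $024$ then give $f_{013}=tf_{024}$ and $f_{023}=(1+t)f_{024}$. So the kernel has dimension at most $2$. Its dimension is even and positive, so it is exactly $2$, both here and over $\mathbb{F}_2(X)$. The specialized solution with $f_{015}=0$ and $f_{024}=1$ has $Q(f)=t(1+t)\neq 0$.

Let $P_{TT'}$ be the Pfaffian of $\overline{S}$ with rows and columns $T,T'$ removed, and $P_{TT}=0$. Pfaffian expansion gives $\overline{S}P=0$. Wherever $\overline{S}$ has corank $2$, the alternating matrix $P$ is nonzero, so its entries are Pl\"ucker coordinates of the kernel. There the kernel is spanned by $1$ and the polynomial vector $h_T=P_{015,T}$, and $P_{TT'}=h_T+h_{T'}$. Consequently
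$$Q(\alpha+\beta h)=\beta^2Q(h)+\alpha\beta\,(s_{01}+s_{12}+s_{02}),$$
where $s_{ab}=(x_a+x_b)P_{TT'}$ for the two faces $T,T'$ containing $ab$.

Now $s_{ab}$ is the sum of those terms of the Pfaffian of $\overline{S}$ that use the edge $ab$. The terms are indexed by the perfect matchings of the dual graph of $\Sigma$. This is the Petersen graph, which has six perfect matchings. They are the links of the six vertices of $\Sigma$, as each link contains exactly one edge of every face. If $m_i$ is the term given by the link of $i$, then
$$s_{01}+s_{12}+s_{02}=(m_3+m_5)+(m_4+m_5)+(m_3+m_4)=0.$$
Thus $Q(\alpha+\beta h)=\beta^2Q(h)$ as polynomials. The specialization above shows that $Q(h)\neq 0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{icosaProp}]
Orient the icosahedron, and pull back $x=(x_0,\ldots,x_5)$ to a function on its vertices. For an edge $e$ from $a$ to $b$, put $dx(e)=x_b-x_a$, and let $e^+,e^-$ be the faces to its left and right. Let $S=S(x)$ be the skew-symmetric $20\times 20$ matrix over $K$ with $S_{e^+e^-}=dx(e)$ and all other entries zero. To a function $f$ on the faces, attach the $1$-cochain
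$$\eta_f(e)=f_{e^+}f_{e^-}\,dx(e).$$
Its sum around a face $T$ is $f_T\,(Sf)_T$. In particular $S$ annihilates constants, so $\ker S$ has positive even dimension. The antipodal map reverses orientation and so anticommutes with $S$. Hence $\ker S=V_+\oplus V_-$ is the sum of its even and odd parts.

If $f\in V_\pm$, then $\eta_f$ descends to a cocycle on $\Sigma$, which is exact because $H^1(\Sigma,K)=0$. So its sum along the closed path $0,1,2,0$ vanishes. If $f$ also has values in $R$, its reduction $\bar f$ is a function on the faces of $\Sigma$ with $\overline{S}\bar f=0$ and $Q(\bar f)=0$. By Lemma \ref{char2Lemma}, $\bar f$ is constant. Since $V_\pm\cap R^{20}$ is a direct summand of $R^{20}$, this shows $\dim V_\pm\leq 1$. Both dimensions therefore equal $1$, and $V_-$ has a generator $F$ with values in $1+2R$.

Define $x'$ by $dx'=\eta_F$ and $x_5'=0$, and set $\sigma=[x_0':\cdots:x_4']$. Evaluating on the edge from $5$ to $i$ shows $x_i'\in x_i+2R$. This recipe defines a morphism on the dense open subset of $M_{0,7}$ where $\ker S(x)$ is spanned by $1$ and a nowhere zero odd function $F$. There
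$$S(x')=\operatorname{diag}(F)\,S(x)\operatorname{diag}(F),$$
so $\ker S(x')$ is spanned by $1/F$ and $1$. Hence $\sigma$ preserves this open set, and $\sigma^2=\mathrm{id}$.

Each face has three edges, so $\prod_{i<j}(x_i'-x_j')=\pm\Delta\prod_TF_T^3$, where $T$ runs over one lift of each face of $\Sigma$. Thus $\sigma$ preserves the discriminant. Finally, if $\sigma$ were the identity, then $F_{e^+}F_{e^-}$ would be independent of $e$. An odd number of faces surrounds each vertex, so $F$ would be constant. This is impossible for a nonzero odd function.
\end{proof}

The specialization argument below is in the spirit of Matsusaka and Mumford \cite{MM64}.

\begin{proof}[Proof of Theorem \ref{charThm}]
By Proposition \ref{criterion}, $\sigma$ is a pseudo-automorphism in characteristic 0 and fixes $B_2$. Put $D=\sigma^*H-H$.

If $D=0$, then $\sigma$ preserves $|H|$, so it is a linear automorphism of $\PP^4_\QQ$ permuting the $15$ hyperplanes $x_i=x_j$. These are distinct modulo 2 and $\sigma$ reduces to the identity, so each is fixed. Then $\sigma$ fixes the six points $\Lambda_I$ with $|I|=5$, and is the identity. Hence $D\neq 0$. As $\sigma^*D=-D$ and $\Effbar(X)$ contains no line, $D$ is not pseudoeffective in characteristic 0.

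Over $\ZZ_{(2)}$ the scheme $X$ is regular, so the rational map $\pi\circ\sigma$ is given by sections $s_0,\ldots,s_4$ of a line bundle $\mathcal{L}$ having no common zero in codimension one. On the generic fiber, $\mathcal{L}$ has class $\sigma^*H$. On the special fiber, the $s_i$ are not all zero, and $[s_0:\cdots:s_4]=[x_0:\cdots:x_4]$ by Proposition \ref{icosaProp}. The homogeneous coordinates $x_i$ generate $\mathcal{O}(H)$, so on that fiber the quotients $s_i/x_i$ glue to a nonzero section of $\mathcal{L}(-H)$. Thus $D$ is effective in characteristic 2.

For $n>7$, let $\rho:\Mbar_{0,n}\rightarrow X$ be a forgetful map. Then $\rho^*D$ is effective in characteristic 2. For a very ample class $L$ on $\Mbar_{0,n}$, the linear map $E\mapsto\rho_*(E.L^{n-7})$ preserves pseudoeffectivity and sends $\rho^*D$ to a positive multiple of $D$. So $\rho^*D$ is not pseudoeffective in characteristic 0.
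\end{proof}

\end{document}
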